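\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Inst}{\mathrm{Inst}}
\newcommand{\adom}{\mathrm{adom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\dcalc}{\preceq_{\mathrm{calc}}}
\newcommand{\dgen}{\preceq_{\mathrm{gen}}}
\newcommand{\dint}{\preceq_{\mathrm{int}}}
\newcommand{\dabs}{\preceq_{\mathrm{abs}}}

\title{Hull's Conjecture and the Information Capacity of Relational Schemas}
\author{Claude}
\date{Autonomous unpublished manuscript}

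\begin{document}

\maketitle

\begin{abstract}
We prove Hull's 1984 conjecture that two relational database schemas with primary keys have the same information capacity only if they are isomorphic. For generic equivalence, and hence for query equivalence, we prove the same for arbitrary functional dependencies. We also show that Hull's four notions of dominance are all different, that three of them are undecidable for schemas with keys, and that the fourth is in polynomial time for schemas without dependencies.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about when one relational database schema can hold all the information that another can, and when two schemas hold exactly the same information. A small example will fix the notation. Let $A$, $B$, and $C$ be three types of data values. We write $(A:BC)$ for a table with one column of each type, in which the first column is a key. An instance of it is a finite partial function from $A$ to $B\times C$. By projecting, we can store such an instance in the two tables $(A:B)$ and $(A:C)$, and by joining we can get it back.

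This cannot be done in the other direction. If $a$, $b$, and $c$ values of the three types are available, then the two schemas have
\[
(1+bc)^a \qquad\text{and}\qquad (1+b)^a(1+c)^a
\]
instances, and the second number is larger. Hull~\cite{Hull} conjectured that something of this kind always happens: no schema with keys can be restructured into a different one with exactly the same capacity.

\subsection{Schemas and the four kinds of dominance}

We start with a finite set of \emph{types}. Each type has a countably infinite set of \emph{values}, and these sets are disjoint. A \emph{relation scheme} $R$ consists of a nonempty finite set of columns, each with a type, and a set of functional dependencies $X\to X'$ between sets of columns. A set of columns is \emph{closed} if it contains $X'$ whenever it contains $X$, for each of these dependencies. Intersections of closed sets are closed.

The \emph{agree set} of two tuples is the set of columns in which they are equal. A finite relation satisfies the dependencies iff all of its agree sets are closed, and then we call it \emph{legal}. An \emph{isomorphism} of schemes is a type-preserving bijection between their columns under which the closed sets correspond. So logically equivalent sets of dependencies are not distinguished.

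A \emph{schema} $P$ is a finite list of schemes, and an \emph{instance} of $P$ is a list of legal relations, one for each scheme. Two schemas are \emph{isomorphic} if their lists agree up to order and isomorphism of schemes. We write $\Inst(P)$ for the set of instances, $\adom(I)$ for the set of values occurring in $I$, and $\Inst_Y(P)$ for the set of instances \emph{over} $Y$, that is, those with $\adom(I)\subseteq Y$.

A scheme is \emph{keyed} if its columns are divided into two sets $K$ and $N$, and its only dependency is $K\to N$. We write it as $(K:N)$, recording the types of the columns by monomials. When $N$ is empty, the scheme is \emph{dependency-free}, and we just write $K$. For example, $A^3B$ is a table with four columns and no dependencies. A schema is keyed, or dependency-free, if all of its schemes are.

Let $Z$ be a finite set of values, the \emph{constants}. A \emph{$Z$-permutation} is a type-preserving permutation of the values which fixes each constant. A map $\sigma:\Inst(P)\to\Inst(Q)$ is
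\begin{itemize}
\item \emph{calculous} if it is defined by first-order formulas with equality and constants from some $Z$, with variables ranging over $\adom(I)\cup Z$;
\item \emph{generic} if for some $Z$, it commutes with all $Z$-permutations;
\item \emph{internal} if for some $Z$, we have $\adom(\sigma(I))\subseteq\adom(I)\cup Z$ for all $I$.
\end{itemize}

\begin{definition}[\cite{Hull}]
We write $P\dcalc Q$ if there are calculous maps $\sigma:\Inst(P)\to\Inst(Q)$ and $\tau:\Inst(Q)\to\Inst(P)$ such that $\tau\circ\sigma$ is the identity. The relations $\dgen$ and $\dint$ are defined in the same way with generic and internal maps. We write $P\dabs Q$ if there is some $Z$ such that $|\Inst_Y(P)|\le|\Inst_Y(Q)|$ for all finite $Y\supseteq Z$. These four relations are \emph{calculous}, \emph{generic}, \emph{internal}, and \emph{absolute dominance}. For each of them, \emph{equivalence} means dominance in both directions.
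\end{definition}

As Hull observed, each kind of dominance implies the next:
\begin{equation}\label{chain}
P\dcalc Q \ \Rightarrow\ P\dgen Q\ \Rightarrow\ P\dint Q\ \Rightarrow\ P\dabs Q .
\end{equation}
In all four definitions, $Z$ may be enlarged freely. Figure~\ref{chart} shows the main questions which we consider, and where they are answered.

\begin{figure}[t]
\centering
\small
\begin{tabular}{|c||c|c||c|c|}
\hline
dependencies & calculous, generic & internal, absolute & calculous & generic \\
 & equivalence & equivalence & dominance & dominance \\
\hline\hline
none & isomorphism & isomorphism & \textsc{Ptime} & open \\
 & \cite{Hull} & \cite{Hull} & (Section~\ref{sec-free}) & \\
\hline
primary keys & isomorphism & isomorphism & open & undecidable \\
 & (Section~\ref{sec-keys}) & (Section~\ref{sec-keys}) & & (Section~\ref{sec-undec}) \\
\hline
functional & isomorphism & open & open & undecidable \\
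 & (Section~\ref{sec-fd}) & & & (Section~\ref{sec-undec}) \\
\hline
\end{tabular}
\caption{What equivalence amounts to, and how hard it is to decide dominance.\label{chart}}
\end{figure}

\subsection{Related work}

Comparison of schemas by means of queries was studied by Atzeni, Ausiello, Batini, and Moscarini~\cite{AABM}. Their \emph{query equivalence} is the same as calculous equivalence. Generic and absolute dominance come from Hull and Yap~\cite{HullYap}. The hierarchy (\ref{chain}) is from Hull~\cite{Hull}, who proved that equivalent dependency-free schemas are isomorphic, and conjectured the same for keyed schemas. He also used automorphisms of instances to show that generic dominance is stronger than the notions to its right.

The closest earlier result is by Albert, Ioannidis, and Ramakrishnan~\cite{AIR}. They proved the conjecture in the case where the maps between the schemas are conjunctive queries with equality selections. Our proof for keyed schemas puts no restriction on the maps. Our proof for arbitrary functional dependencies allows all generic maps, whether or not they are computable.

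Miller, Ioannidis, and Ramakrishnan~\cite{MIR} proved undecidability results for information capacity in a richer data model, one with inheritance and further integrity constraints. Groz et al.~\cite{Groz} recently studied generic dominance among schemas with a single binary relation. They point out that all the generic dominances which they find are calculous. We know of no earlier pair of keyed schemas which separates these two notions.

\subsection{Counting invariant instances}

Generic dominance can be studied by counting instances with given symmetries. This idea goes back to~\cite{Hull,HullYap}, and we record the two forms of it that we need. A \emph{typed $G$-set} is a finite set of typed elements with a type-preserving action of the group $G$. We may always regard its elements as values.

\begin{lemma}\label{lem-marks}
Suppose that $P\dgen Q$. Then there is a number $z$ such that for every finite group $G$, and every typed $G$-set $W$ with at least $z$ fixed points of each type, $Q$ has at least as many $G$-invariant instances over $W$ as $P$ does. If we only have $P\dabs Q$, this holds for trivial $G$.
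\end{lemma}

\begin{proof}
Let $\sigma$ be injective and commute with $Z$-permutations, and let $z=|Z|$. Identify $W$ with a set of values which contains $Z$, in such a way that the constants are fixed points. Each element of $G$ acts as the restriction of a $Z$-permutation. So $\sigma$ takes invariant instances over $W$ to invariant instances. These are again over $W$, since they are fixed by every type-preserving permutation which fixes $W$ pointwise. The last statement is the definition of $\dabs$.
\end{proof}

Fix $Z$. For finite $Y\supseteq Z$, let $\Sym(Y/Z)$ be the group of type-preserving permutations of $Y$ which fix each constant. An instance $I$ \emph{spans} $Y$ if $\adom(I)\cup Z=Y$. For $I$ over $Y$, let $\Aut(I)$ be its stabilizer in $\Sym(Y/Z)$.

\begin{lemma}\label{lem-exact}
Suppose that for all finite $Y\supseteq Z$ and all $G\le\Sym(Y/Z)$, the schema $Q$ has at least as many instances $I$ spanning $Y$ with $\Aut(I)=G$ as $P$ does. Then $P\dgen Q$.
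\end{lemma}

\begin{proof}
Choose one $Y$ from each class under $Z$-permutations. In a $\Sym(Y/Z)$-set, each orbit whose stabilizers are conjugate to $G$ has the same number of points with stabilizer $G$. So there is an equivariant injection $\sigma_Y$ from the $P$-instances spanning $Y$ to the $Q$-instances spanning $Y$. Put $\sigma(gI)=g\sigma_Y(I)$ for all $Z$-permutations $g$. This is well defined, generic, and injective. Let $\tau$ invert $\sigma$ on its image and send everything else to the empty instance.
\end{proof}

\subsection{Example: the last two implications are strict}

\begin{proposition}\label{prop-easy}
Neither of the last two implications in \textup{(\ref{chain})} can be reversed, even for dependency-free schemas.
\end{proposition}

\begin{proof}
The first example is a version of Hull's argument. Let $P=(AB)$ and $Q=(A^2,B^2,A,B)$. Take a set with $x$ values of type $A$ and $y$ of type $B$. It is the active domain of at most $2^{xy}$ instances of $P$, and of at least $2^{x^2+y^2}$ instances of $Q$. So there is an injection which preserves active domains, and $P\dint Q$. Now suppose that $\sigma$ is generic, and let $I=\{(a,b),(a',b')\}$, where the four values are distinct and are not constants. Then $\sigma(I)$ is fixed by $(a\,a')(b\,b')$. No scheme of $Q$ has both types, so $\sigma(I)$ is fixed by $(a\,a')$. But $I$ is not, and so $\sigma$ is not injective.

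Next, let $P=(AB,AB)$ and $Q=(A^2,B^2)$. Since $2xy\le x^2+y^2$, we have $P\dabs Q$. Suppose that $P\dint Q$ via $\sigma$, $\tau$, and $Z$. We may assume that $Z$ has $z$ values of each type. Take new values $a$ and $b$ of types $A$ and $B$. The two schemas have equally many instances over $Z\cup\{a,b\}$, so $\tau$ is injective on the $Q$-instances over this set. Then it maps the $Q$-instances over $Z\cup\{a\}$ injectively to $P$-instances over $Z\cup\{a\}$. This contradicts $(z+1)^2+z^2>2z(z+1)$.
\end{proof}

\subsection{Results}

Our results contrast equivalence, which turns out to be as simple as it could be, with dominance, which does not.

In Section~\ref{sec-keys} we prove Hull's conjecture: absolutely equivalent keyed schemas are isomorphic (Theorem~\ref{thm-keys}). The tool is a congruence which lets us vary the supply of values for key columns and for non-key columns independently, even when the columns have the same type.

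Section~\ref{sec-fd} contains the main work of the paper. We show that generically equivalent schemas with arbitrary functional dependencies are isomorphic (Theorem~\ref{thm-fd}). This covers tables with several candidate keys, and tables which are not in any normal form. Here we have no formula for the number of instances; counting partial Latin squares is a special case. Instead we build a group action suited to one scheme, and count modulo a prime power to which only that scheme contributes.

The rest of the paper is about dominance. In Section~\ref{sec-free} we characterize calculous dominance for dependency-free schemas by a condition which is decidable in polynomial time (Theorem~\ref{thm-calc}). We then give a generic dominance which is not calculous (Theorem~\ref{thm-sep}). With Proposition~\ref{prop-easy}, this shows that all the implications in (\ref{chain}) are strict. In Section~\ref{sec-undec} we show that generic, internal, and absolute dominance are undecidable for keyed schemas (Theorem~\ref{thm-undec}).

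\section{Primary keys: Hull's conjecture}\label{sec-keys}

\subsection{Free and bound columns}

The work in this subsection applies to arbitrary functional dependencies.

\begin{definition}
A column is \emph{free} if the set of all the other columns is closed. Otherwise it is \emph{bound}.
\end{definition}

In $(K:N)$, the columns in $K$ are free and those in $N$ are bound. We shall use two facts repeatedly. Deleting free columns from a closed set leaves a closed set, because closed sets may be intersected. And two tuples of a legal relation never differ in one bound column and nowhere else.

A \emph{frame} consists of a finite group $G$ and a finite list of nonempty finite $G$-sets $O_i$, called \emph{sorts}. Each sort is assigned a type, and every type must have a sort with one element. Let $x=(x_i)$ and $y=(y_i)$ be vectors of natural numbers. We let each free column take its values in the disjoint union of $x_i$ copies of $O_i$, for the sorts $O_i$ of its type. We do the same for each bound column, but with $y_i$ copies. Let $F_R(x;y)$ be the number of legal $G$-invariant relations of this kind for the scheme $R$. Note that $F_R(x;y)\ge1$, because of the empty relation. For a schema $P$, let
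\[
F_P(x;y)=\prod_{R\in P}F_R(x;y).
\]

\begin{lemma}[Decoupling Lemma]\label{lem-decouple}
If $P$ and $Q$ are generically equivalent, then in every frame,
\begin{equation}\label{eq-decouple}
F_P(x;y)=F_Q(x;y)\qquad\text{whenever all $x_i\ge1$ and all $y_i\ge0$.}
\end{equation}
If they are absolutely equivalent, then \textup{(\ref{eq-decouple})} holds in every frame with trivial group.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-marks}, $F_P(w;w)=F_Q(w;w)$ whenever all $w_i$ are large enough.

Let $\ell$ be a prime, and allow each column to have its own number of copies of each sort. Consider one column $j$, and $\ell$ copies of one sort in that column. Let $\ZZ/\ell$ permute these copies cyclically, in column $j$ only. This acts on the legal $G$-invariant relations, so their number is congruent modulo $\ell$ to the number of fixed ones.

If $j$ is bound, a fixed relation cannot use any of the $\ell$ copies. So deleting them does not change the count modulo $\ell$.

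If $j$ is free, merge the $\ell$ copies into one. The fixed relations are full preimages of relations over the merged column. A relation is isomorphic to a subrelation of its preimage. Conversely, each agree set of the preimage is an agree set of the relation, possibly with $j$ deleted. So a relation is legal iff its preimage is. Thus lowering the number of copies by $\ell-1$ does not change the count modulo $\ell$.

By the Chinese Remainder Theorem, there are arbitrarily large $w_i$ with $w_i\equiv x_i \pmod{\ell-1}$ and $w_i\equiv y_i\pmod \ell$. Since $x_i\ge1$, the steps above lead from $w_i$ down to $x_i$ in each free column, and down to $y_i$ in each bound column. Hence
\[
F_P(x;y)\equiv F_P(w;w)=F_Q(w;w)\equiv F_Q(x;y)\pmod\ell .
\]
This holds for every prime $\ell$, so the two numbers are equal.
\end{proof}

\subsection{Equivalent keyed schemas are isomorphic}

In the \emph{trivial frame}, the group is trivial and each type has just one sort, with one element. Then $x$ and $y$ are indexed by types. We write $x^K$ for the product, over the columns in $K$, of the variables for their types.

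\begin{lemma}\label{lem-free-part}
Absolutely equivalent schemas contain each dependency-free scheme the same number of times.
\end{lemma}

\begin{proof}
Use the trivial frame with $y=0$. If $R$ has a bound column, then $F_R(x;0)=1$. If not, then all sets of columns are closed. So $R$ is a dependency-free scheme $K$, and $F_R(x;0)=2^{x^K}$. By (\ref{eq-decouple}), the sum of these monomials $x^K$ is the same for both schemas at all positive integer points. Hence the two sums are the same polynomial.
\end{proof}

\begin{theorem}\label{thm-keys}
Keyed schemas are absolutely equivalent iff they are isomorphic. So on keyed schemas, all four kinds of equivalence coincide with isomorphism.
\end{theorem}

\begin{proof}
Isomorphic schemas are clearly calculously equivalent. Let $P$ and $Q$ be absolutely equivalent. In the trivial frame, (\ref{eq-decouple}) says that
\[
\prod_{(K:N)\in P}(1+y^N)^{x^K}=\prod_{(K:N)\in Q}(1+y^N)^{x^K}.
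\]
For each fixed positive $x$, this is an identity of polynomials in $y$. Cancel the factors of schemes which $P$ and $Q$ have in common, and suppose that some scheme remains. By Lemma~\ref{lem-free-part}, every remaining $N$ is nonempty. Choose a remaining monomial $y^{N_0}$ of least degree. Its coefficient on either side is the sum of $x^K$ over the remaining schemes $(K:N_0)$ on that side. These two sums agree for all positive $x$, so they have the same monomials. At least one sum is nonempty. Thus some scheme remains on both sides, which is a contradiction.
\end{proof}

\section{Functional dependencies: generic equivalence is isomorphism}\label{sec-fd}

\begin{theorem}\label{thm-fd}
Schemas with arbitrary functional dependencies are generically equivalent iff they are isomorphic. The same holds for calculous equivalence.
\end{theorem}

The proof takes up this section. Suppose that $P$ and $Q$ are generically equivalent but not isomorphic. Delete isomorphic pairs of schemes, one from each schema, for as long as possible. The identities (\ref{eq-decouple}) survive this, and they are all that we shall use. Some scheme remains, and by Lemma~\ref{lem-free-part} every remaining scheme has a bound column.

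Choose a remaining scheme $R$ with
\begin{enumerate}
\item as few bound columns as possible;
\item subject to this, as many free columns as possible;
\item subject to both, as many closed sets as possible.
\end{enumerate}
We may assume that $R$ occurs in $P$, and so not in $Q$. Let $N$ and $K$ be its sets of bound and free columns, let $n=|N|\ge1$ and $k=|K|$, and let $\CC$ be its family of closed sets. We do not assume that $K$ is a key. Fix an odd prime $p\ge n+2$ which is larger than the number of schemes in $P$, and larger than two bounds in the proof of Lemma~\ref{lem-theta}. Those bounds depend only on $R$.

\subsection{A frame for the scheme $R$}

\paragraph{The subspace $L$}
For each column $j$ of $R$, let $V_j$ be the vector space of functions from $\{C\in\CC: j\notin C\}$ to $\FF_p$. Let $V=\bigoplus_j V_j$. For $v\in V$, put
\[
\zeta(v)=\{j: v_j=0\},
\]
and call $v$ \emph{legal} if $\zeta(v)\in\CC$. A function $u:\CC\to\FF_p$ gives a vector $v$ by restriction, and then $\zeta(v)$ is the intersection of the sets $C$ with $u(C)\ne0$. (The empty intersection is the set of all columns.) These vectors form a subspace $L_0$ of legal vectors, on which $\zeta$ takes every value in $\CC$. This is a linear form of the usual product construction of an Armstrong relation~\cite{Armstrong,FaginHorn}.

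Let $L\supseteq L_0$ be maximal among the subspaces which consist of legal vectors, and let $c$ be its codimension in $V$. We have:
\begin{description}
\item[(L1)] $\{\zeta(l): l\in L\}=\CC$.
\item[(L2)] If every vector in $v+L$ is legal, then $v\in L$.
\end{description}
For (L2), note that nonzero scalars do not change $\zeta$. So the span of $L$ and $v$ consists of legal vectors, and maximality applies.

\paragraph{The groups and the sorts}
Let $r$ be either $2$ or $p$; we make the choice in Lemma~\ref{lem-theta}. Let $M=(\ZZ/r)^K$, and let $M_0$ be the subgroup of elements whose coordinates sum to $0$. Put
\[
G=L\times M_0,\qquad G^+=L\times M .
\]
We take a one-element sort for each type, and a further sort $O_j$ for each column $j$ of $R$, with the type of that column:
\[
O_j=V_j\quad(j\in N),\qquad O_j=V_j\times\ZZ/r\quad(j\in K).
\]
An element of $O_j$ has a \emph{vector part} in $V_j$, and for $j\in K$ it also has a \emph{marker} in $\ZZ/r$. The pair $(l,m)$ acts on $O_j$ by adding $l_j$ to the vector part and $m_j$ to the marker. This gives two frames with the same sorts, one for $G$ and one for $G^+$.

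Let $e$ be a positive integer. From now on, a free column of any scheme has one copy of every sort of its type. A bound column has $p^e$ copies of each sort $O_j$ of its type with $j\in N$, and nothing else.

\begin{definition}
A $G$-invariant instance or legal relation is \emph{full} if each $O_j$ with $j\in N$ is used in some bound column. It is \emph{twisted} if either $k=0$ or it is not $G^+$-invariant. A legal $G$-invariant relation is \emph{special} if it is full and twisted, its scheme has exactly $n$ bound columns, and each of these uses only one sort. Let $\delta(R')$ be the number of special relations for the scheme $R'$.
\end{definition}

\subsection{Only $R$ contributes}

We write $\nu_p$ for the $p$-adic valuation, and we use the standard formula
\begin{equation}\label{eq-binom}
\nu_p\binom{p^e}{\kappa}=e-\nu_p(\kappa)\qquad(1\le\kappa\le p^e).
\end{equation}

\begin{lemma}\label{lem-congruence}
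For all large $e$,
\[
\sum_{R'\in P}\delta(R')\equiv\sum_{R'\in Q}\delta(R')\pmod{p^{ne+c+1}}.
\]
\end{lemma}

\begin{proof}
For each subset of $N$, apply (\ref{eq-decouple}) with $x=1$, with $y_j=p^e$ for $j$ in that subset, and with all other entries of $y$ equal to $0$. Do this for both $G$ and $G^+$. By inclusion and exclusion, $P$ and $Q$ have the same number of full twisted instances. It remains to show that for each schema, this number is congruent to the corresponding sum.

A \emph{slot} consists of an entry of the schema, one of its bound columns, and a sort available to that column. Let $H$ be the number of slots. Classify the full twisted instances by the set $S$ of slots which they use, and by the number $\kappa_s\ge1$ of copies used in each $s\in S$. The copies in one slot may be permuted without affecting any of our conditions. So the size of a class is
\[
a\prod_{s\in S}\binom{p^e}{\kappa_s},
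\]
where $a$ counts its members which use exactly the first $\kappa_s$ copies in each slot $s$.

The symmetric group on the first $\kappa_s$ copies in slot $s$ acts freely on these $a$ instances. Otherwise some relation would contain two tuples which differ only in a bound column. So $\kappa^*!$ divides $a$, where $\kappa^*=\max_s\kappa_s$. By (\ref{eq-binom}), the valuation of the size of the class is at least
\[
|S|e+\nu_p(\kappa^*!)-H\log_p\kappa^*\ \ge\ |S|e-c_0 .
\]
Here $c_0$ depends only on $p$ and $H$, since $\nu_p(\kappa^*!)\ge\lfloor\kappa^*/p\rfloor$. When $e\ge c_0+c+1$, the classes with $|S|>n$ therefore vanish modulo $p^{ne+c+1}$.

A full instance is nonempty, and each nonempty relation in it uses at least $n$ slots. So the full twisted instances with $|S|\le n$ are exactly those in which one relation is special and all the others are empty.
\end{proof}

\begin{lemma}\label{lem-only-R}
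Let $I$ be a special relation for a scheme $R'$ of $P$ or $Q$. Then there are an isomorphism $\pi:R'\to R$ and a tuple $t\in I$ such that each entry $t_a$ has sort $O_{\pi(a)}$.
\end{lemma}

\begin{proof}
If $k=0$, let $t$ be any tuple of $I$. If $k>0$, choose $t\in I$ and $m\in M$ with $mt\notin I$. Then $t$ has an entry of sort $O_j$ for every $j\in K$. If it did not, we could change $m_j$ to bring $m$ into $M_0$ without changing $mt$.

These $k$ sorts are available only to free columns. Since $R'$ has $n$ bound columns, it has at most $k$ free ones, by the choice of $R$. Its bound columns use the $n$ sorts $O_j$ with $j\in N$, one each. So the sorts of the entries of $t$ give a type-preserving bijection $\pi$ from the columns of $R'$ to those of $R$.

For $l\in L$, the agree set of $t$ and $lt$ is $\pi^{-1}(\zeta(l))$. By (L1), $\pi^{-1}$ takes closed sets to closed sets. But $R'$ has no more closed sets than $R$, so $\pi$ is an isomorphism.
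\end{proof}

\subsection{The contribution of $R$ does not vanish}

We now count the special relations for $R$ itself. Call a tuple \emph{straight} if its entry in each column $j$ has sort $O_j$. By Lemma~\ref{lem-only-R}, every special relation contains a straight tuple, once its columns have been permuted by an automorphism of $R$.

Call a column \emph{idle} if adding it to a closed set, or deleting it from one, always gives a closed set. Idle columns are free, and they have no effect on whether a set is closed. By (L2), $V_j\subseteq L$ for idle $j$. Suppose that $u$ is a tuple whose entry in each non-idle column $j$ has sort $O_j$. Then we let $v(u)\in V$ consist of the vector parts of these entries, with $0$ in the idle columns.

\begin{lemma}\label{lem-coset}
Let $u$ and $u'$ belong to a legal $G$-invariant relation for $R$. Suppose that in each non-idle column $j$, their entries lie in the same copy of $O_j$, and have the same marker if $j\in K$. Then $v(u)-v(u')\in L$.
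\end{lemma}

\begin{proof}
For $l\in L$, the agree set of $lu$ and $u'$ is closed, and it has the same non-idle columns as $\zeta(v(u)-v(u')+l)$. So (L2) applies.
\end{proof}

\paragraph{Translating the columns separately}
Let $\Gamma$ be the direct sum of one group $V_j$ for each column of $R$ and each copy of a sort $O_j$ available to that column. A summand acts by translating the vector parts in its own copy and its own column only. This action commutes with $G^+$ and preserves agree sets, sorts, copies, and markers. So the $p$-group $\Gamma$ acts on the special relations.

Let $I$ be special, and let $t\in I$ be straight. Reading off the translations applied to the entries of $t$ gives a surjective homomorphism $\lambda_t:\Gamma\to V$. Let
\[
\Gamma_t=\lambda_t^{-1}(L).
\]
This subgroup has index $p^c$. If $g\in\Gamma$ stabilizes $I$, then Lemma~\ref{lem-coset} applies to $gt$ and $t$. Since $V_j\subseteq L$ for idle $j$, it follows that \emph{the stabilizer of $I$ is contained in $\Gamma_t$}.

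Call a special relation \emph{tight} if each bound column uses only the first copy of its sort, and the $\Gamma$-orbit of the relation has size exactly $p^c$. Let $\theta$ be the number of $\Gamma$-orbits of tight relations. It does not depend on $e$.

\begin{lemma}\label{lem-leading}
$\delta(R)\equiv\theta\,p^{ne+c}\pmod{p^{ne+c+1}}$.
\end{lemma}

\begin{proof}
For $\kappa\in\{1,\dots,p^e\}^N$, let $\DD_\kappa$ be the set of special relations in which each bound column $j$ uses exactly the first $\kappa_j$ copies of its sort. Then
\[
\delta(R)=\sum_\kappa|\DD_\kappa|\prod_{j\in N}\binom{p^e}{\kappa_j}.
\]
Every $\Gamma$-orbit has size a power of $p$, and at least $p^c$. So the term with $\kappa=(1,\dots,1)$ is congruent to $\theta p^{ne+c}$.

Now suppose that $\kappa^*=\max_j\kappa_j\ge2$, and let $I\in\DD_\kappa$. Permuting the columns by an automorphism changes neither $\kappa^*$ nor the size of the orbit, so assume that $I$ has a straight tuple $t$. Let $j$ be a bound column which uses $\kappa^*$ copies. Some agree set omits $j$, so $V_j\ne0$. Consider the translations in column $j$ of the $\kappa^*-1$ used copies which do not contain $t_j$. They form a subgroup of $\Gamma_t$ of order at least $p^{\kappa^*-1}$. Since $j$ is bound, no nonzero element of this subgroup stabilizes $I$. Thus $p^{c+\kappa^*-1}$ divides the size of the orbit of $I$, and so it divides $|\DD_\kappa|$.

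By (\ref{eq-binom}), the term for $\kappa$ has valuation at least
\[
ne+c+\kappa^*-1-ns,\qquad\text{where } s=\lfloor\log_p\kappa^*\rfloor .
\]
If $s=0$, this exceeds $ne+c$. If $s\ge1$, it does so because $\kappa^*-1\ge s(p-1)>ns$.
\end{proof}

\begin{lemma}\label{lem-theta}
For at least one choice of $r\in\{2,p\}$, the number $\theta$ is not divisible by $p$.
\end{lemma}

\begin{proof}
Let $I$ be tight, with a straight tuple $t$. Then the stabilizer of $I$ is all of $\Gamma_t$.

\begin{claim}\label{claim-sorts}
If $u\in I$ and $j$ is not idle, then $u_j$ has sort $O_j$.
\end{claim}

\begin{proof}
Let $J$ be the set of columns $j$ in which $u_j$ does not have sort $O_j$. Each bound column uses only one sort, so $J\subseteq K$. Take $l\in L$. An element of the kernel of $\lambda_t$ undoes the effect of $l$ on the entries of $u$ in $J$, and leaves the other columns alone. So $I$ contains a tuple whose agree set with $u$ is $\zeta(l)\cup J$. By (L1), $C\cup J$ is closed for all $C\in\CC$. Deleting free columns, we see that $C\cup\{j\}$ and $C\setminus\{j\}$ are closed for all $j\in J$. So the columns in $J$ are idle.
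\end{proof}

\emph{Case 1: $k=0$, or some column is idle.} Take $r=2$. The \emph{outline} of a tuple is the list of the sorts and markers of its entries, and the outline of a relation is the set of outlines of its tuples. The number of possible outlines of relations is bounded in terms of $R$ alone. We take $p$ larger than this bound.

In this case $M_0$ is transitive on the lists of markers in the non-idle columns. So by Claim~\ref{claim-sorts} and Lemma~\ref{lem-coset}, we have $v(u)\in v(t)+L$ for all $u\in I$. Also, $I$ is invariant under $L$, and under all translations in idle columns, since these lie in $\Gamma_t$. Hence $I$ consists of all tuples $u$ such that the outline of $u$ occurs in $I$, the bound entries of $u$ lie in first copies, and $v(u)\in v(t)+L$. The group $\Gamma$ can move this coset to any other. So two tight relations with the same outline are in the same orbit. (If they have no straight tuple, first permute the columns of both by the same automorphism.) Thus $\theta<p$.

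Now take a straight tuple $t$ with its entries in first copies, and consider its $G$-orbit. The agree sets are obtained from sets $\zeta(l)$ by deleting free columns, so this is a legal relation. It is special, and $\Gamma_t$ stabilizes it. Thus $\theta\ge1$.

\emph{Case 2: $k>0$, and no column is idle.} By Claim~\ref{claim-sorts}, all tuples in a tight relation have the same list of sorts. So $\theta=\alpha\theta_0$, where $\alpha$ is the number of automorphisms of $R$, and $\theta_0$ is the number of orbits of tight relations which consist of straight tuples. We take $p>\alpha$.

Let $I$ be such a relation. Two of its tuples whose markers have the same sum can be given the same markers by $M_0$. So by Lemma~\ref{lem-coset} and $G$-invariance, there is a partial function $f$ from $\ZZ/r$ to $V/L$ which describes $I$ as follows: $I$ consists of all straight tuples $u$, in first copies, whose marker sum $s$ is in the domain of $f$ and which have $v(u)\in f(s)$.

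Let us see which $f$ occur. Put
\[
\Delta=\{v+L:\ \zeta(w)\setminus\{j\}\in\CC\text{ for all $w\in v+L$ and all $j\in K$}\}.
\]
This subset of $V/L$ contains $0$ and is closed under scalar multiplication. In the relation described by any $f$, two tuples with the same marker sum have a closed agree set. For different sums $s$ and $s'$, the agree sets have the form $\zeta(w)\setminus J$, where $w\in f(s)-f(s')$ and $\emptyset\ne J\subseteq K$. Every such $w$ occurs together with every singleton $J$. So the relation is legal iff all differences of values of $f$ lie in $\Delta$. It is full iff $f$ is nonempty, and then it is twisted iff $f$ is not a total constant function. The group $\Gamma$ acts by adding arbitrary constants to $f$, so all of these relations are tight.

Let $b_i$ be the number of $i$-tuples from $V/L$ with all differences in $\Delta$, counted up to adding a constant. We have shown that
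\[
\theta_0=\sum_{i=1}^r\binom ri b_i-1 .
\]
Clearly $b_1=1$ and $b_2=|\Delta|$. So for $r=2$, we get $\theta_0=|\Delta|+1$.

For $r=p$, we get $\theta_0\equiv b_p-1\pmod p$. The cyclic shift acts on the classes counted by $b_p$. A class is fixed iff it contains a progression $(0,d,2d,\dots,(p-1)d)$, and such a progression is counted iff $d\in\Delta$. So $b_p\equiv|\Delta|$, and $\theta_0\equiv|\Delta|-1\pmod p$.

The set $\Delta$ does not depend on $r$, and $p$ is odd. So one of the two values of $\theta_0$ is not divisible by $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-fd}]
Choose $r$ by Lemma~\ref{lem-theta}, and then choose $e$ by Lemma~\ref{lem-congruence}. Let $\mu$ be the number of schemes in $P$ isomorphic to $R$, so that $0<\mu<p$. By Lemmas~\ref{lem-congruence} and~\ref{lem-only-R}, $p^{ne+c+1}$ divides $\mu\,\delta(R)$. By Lemma~\ref{lem-leading}, $p$ divides $\mu\theta$. This is a contradiction. The statement about calculous equivalence follows from (\ref{chain}).
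\end{proof}

\section{No dependencies: calculous versus generic dominance}\label{sec-free}

\subsection{A \textsc{Ptime} characterization of calculous dominance}

For a dependency-free schema $P$, let $f_P(x)=\sum_{K\in P}x^K$. A monomial of a polynomial is \emph{maximal} if it has a nonzero coefficient and does not properly divide another monomial with a nonzero coefficient. A \emph{fact} of $P$ is an entry of the list $P$ together with a tuple for it. An instance is then just a finite set of facts.

\begin{theorem}\label{thm-calc}
For dependency-free schemas, $P\dcalc Q$ iff every maximal monomial of $f_Q-f_P$ has a positive coefficient. In particular, this relation is decidable in polynomial time.
\end{theorem}

\begin{proof}
Write $f_Q-f_P=\sum_b d_bx^b$, where $b$ ranges over vectors indexed by types, and write $|b|$ for the sum of the entries of $b$.

Assume the condition. We use Hull's idea of padding tuples with constants. Let $Z$ have $z$ values of each type. A \emph{pattern} is an entry of the schema with constants assigned to some of its columns. Its \emph{profile} is the vector which counts the remaining columns by type. A fact is given uniquely by a pattern and, for each type, a list of non-constant values to fill the remaining columns. The number of patterns with profile $a$ in $Q$, minus the number in $P$, is
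\[
\sum_{b\ge a}d_b\,z^{|b|-|a|}\prod_A\binom{b_A}{a_A}.
\]
The nonzero terms of highest degree in $z$, if there are any, come from maximal monomials. So for large $z$, this is nonnegative for all $a$. Choose a profile-preserving injection from the patterns of $P$ to those of $Q$. It gives an injection on facts, keeping the lists of non-constant values. This injection and its partial inverse are quantifier-free definable, so $P\dcalc Q$.

Conversely, suppose that $x^a$ is maximal and $d_a<0$, and that $\sigma$ is a calculous injection with constants $Z$. Note that $a\ne0$. Let $W$ consist of $n$ new values of each type. Call a fact over $Z\cup W$ \emph{high} if it contains at least $a_A$ distinct elements of $W$ of each type $A$, and \emph{low} otherwise. Let $h_P$ and $h_Q$ be the numbers of high facts of the two schemas, and let $l_P$ be the number of low facts of $P$. A scheme with monomial $x^b$ has high facts only if $b\ge a$. Those with $b\ne a$ occur equally often in $P$ and $Q$. So $h_P-h_Q\to\infty$ as $n\to\infty$.

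We use the extension axioms from the proof of the zero-one law~\cite{Fagin}. View an instance as a structure with universe $Z\cup W$, and relativize the formulas for $\sigma$ to $\adom(I)\cup Z$. Let $q$ bound the quantifier rank plus the number of free variables of each formula. Call $I$ \emph{rich} if for every $U\subseteq W$ with $|U|<q$, every way of relating one further element of any type to $Z\cup U$ and to itself is realized in $W\setminus U$. There are polynomially many requirements, and in a uniformly random instance each fails with probability exponentially small in $n$. So for large $n$, at least half of the instances are rich.

Suppose that $I$ and $I'$ are rich and have the same low facts. Take a low fact of $Q$, and let $U$ be its set of entries from $W$. Then $I$ and $I'$ agree over $Z\cup U$. By the usual back-and-forth argument, the fact belongs to $\sigma(I)$ iff it belongs to $\sigma(I')$. Thus the rich instances have at most $2^{l_P+h_Q}$ images. But there are at least $2^{l_P+h_P-1}$ rich instances, which is a contradiction for large $n$.
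\end{proof}

\subsection{A generic dominance which is not calculous}

\begin{theorem}\label{thm-sep}
Let
\[
P=(A^3B,\ AB^3,\ AB),\qquad Q=(A^3B,\ AB^3,\ A^{12},\ B^{12},\ A^5,\ B^5).
\]
Then $P\dgen Q$, but not $P\dcalc Q$.
\end{theorem}

\begin{proof}
In $f_Q-f_P$, the monomial $x_Ax_B$ is maximal and has coefficient $-1$. So the second statement follows from Theorem~\ref{thm-calc}.

For the first we use Lemma~\ref{lem-exact}, with two constants of each type. Let $I=(s,t,u)$ be a $P$-instance spanning $Y$, and let $G=\Aut(I)$. Let $X$ and $X'$ be the parts of $Y$ of types $A$ and $B$, and write $o(S)$ for the number of $G$-orbits on $S$. Both schemas are symmetric in $A$ and $B$, so we may assume that $o(X^2)\ge o(X'^2)$.

We first make room for $u$ inside $s$. Let $\Omega_1,\dots,\Omega_m$ be the $G$-orbits on $X^2$. Put $s_0=u$, and $s_j=s\cap(\Omega_j\times X\times X')$ for $1\le j\le m$. View each $s_j$ as a real $0/1$ matrix with columns indexed by $X'$. Its row space is a $G$-invariant subspace of $\mathbb R^{X'}$. The number of irreducible summands of $\mathbb R^{X'}$ is at most the dimension of the algebra of matrices which commute with $G$. This dimension is $o(X'^2)\le m$. So among our $m+1$ row spaces, one is contained in the sum of the others. That is, for some $i$ there are matrices $M_j$ with
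\begin{equation}\label{eq-rows}
s_i=\sum_{j\ne i}M_js_j .
\end{equation}
By averaging, we may take the $M_j$ to be $G$-invariant. The entries of each $M_j$ are indexed by tuples from $X$ of length at most $6$. If $i=0$, let $s'=s$. Otherwise, obtain $s'$ from $s$ by replacing $s_i$ with $\Omega_i\times u$.

Let $\alpha\subseteq X^{12}$ be a total preorder on $X^6$ whose classes are the $G$-orbits, and let $\beta\subseteq X'^{12}$ be such a preorder on $X'^6$. Let $\gamma\subseteq X^5$ and $\gamma'\subseteq X'^5$ be any $G$-invariant relations. Then $J=(s',t,\alpha,\beta,\gamma,\gamma')$ is a $G$-invariant $Q$-instance spanning $Y$.

We check that $\Aut(J)=G$. Let $g\in\Aut(J)$. Since $g$ preserves $\alpha$, it preserves each $G$-orbit on $X^6$, and so each $G$-orbit on shorter tuples. Hence it preserves every $\Omega_j$ and every $M_j$. Since it preserves $s'$, it preserves $s_j$ for all $j\ne i$. By (\ref{eq-rows}) it also preserves $s_i$. So it preserves $s$, $t$, and $u$, and $g\in G$.

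Thus $Q$ has at least $2^{o(X^5)+o(X'^5)}$ instances spanning $Y$ with group $G$, while $P$ has at most $2^{o(X^3\times X')+o(X\times X'^3)+o(X\times X')}$. By Burnside's lemma, the exponents are the averages over $g\in G$ of $x^5+y^5$ and of $x^3y+xy^3+xy$, where $x,y\ge2$ are the numbers of fixed points of $g$ in $X$ and $X'$. Finally,
\[
x^3y+xy^3+xy\le2(x^4+y^4)\le x^5+y^5 .\qedhere
\]
\end{proof}

\section{Primary keys again: dominance is undecidable}\label{sec-undec}

\subsection{A reduction from Hilbert's tenth problem}

We use the theorem of Davis, Putnam, Robinson, and Matiyasevich~\cite{Mat}: no algorithm decides whether a polynomial with integer coefficients has an integer zero. The first step is to express this question using numbers of instances.

\begin{lemma}\label{lem-products}
From an integer polynomial $h$ one can compute a number $E$, and polynomials $\Phi$ and $\Psi$ in variables $x_1,\dots,x_m$, each a product of factors $1+x^b$ with $b\ne0$, such that the following hold. Here $\Pi=x_1\cdots x_m$, and $x$ ranges over positive integer vectors.
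\begin{enumerate}
\item If $h$ has no integer zero, then $\Phi(x)\le(1-\Pi^{-E})\Psi(x)$ whenever all $x_i$ are large enough.
\item If $h$ has an integer zero, then $\Phi(x)>\Psi(x)$ for some $x$ with all $x_i$ arbitrarily large.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g=2h(x_1-x_2,\,x_3-x_4,\,\dots)^2-1$. In the first case, $g\ge1$ at all integer points. In the second, $g=-1$ at points with all coordinates arbitrarily large. Write $g=\sum_i\epsilon_ix^{a_i}$ with $\epsilon_i=\pm1$, repeating monomials as needed. Let $D$ bound all the exponents, and let $E=2D+2$. Define monomials
\[
\eta=\Pi^{E},\qquad \mu_i=\Pi^{E-1}/x^{a_i},
\]
and note that $\mu_i^2\ge\eta$. Let
\[
\rho_i=\frac{(1+\mu_i)(1+\eta)}{1+\mu_i\eta}=\frac{(1+1/\mu_i)(1+1/\eta)}{1+1/(\mu_i\eta)} .
\]
Then $\log\rho_i=1/\mu_i+O(1/\eta)$. Using the first expression for each $\rho_i$, let $\Psi$ be the numerator and $\Phi$ the denominator of $\prod_i\rho_i^{\epsilon_i}$. We obtain
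\[
\log\frac{\Psi(x)}{\Phi(x)}=\frac{\Pi\,g(x)+O(1)}{\eta}.
\]
For large $\Pi$, this is negative when $g(x)=-1$, and it is at least $2/\eta$ when $g(x)\ge1$. Since $\exp(-2/\eta)\le1-1/\eta$ for $\eta\ge2$, both statements follow.
\end{proof}

Take types $A_1,\dots,A_m$. A scheme with empty key and non-key monomial $x^b$ has $1+x^b$ instances. So there are keyed schemas $P_0$ and $Q_0$, all of whose keys are empty, with $\Phi(x)$ and $\Psi(x)$ instances. This already handles absolute dominance. For generic dominance we must also control automorphism groups, and we do so by adding the same schema to both sides.

\paragraph{The schema $T$}
Let $T$ consist of the schemes $(A_iA_j:A_l)$, one for each triple $(i,j,l)$. An instance of $T$ is a list of $m$ partial binary operations, the $l$th having values of type $A_l$. Let $Z$ have $z$ values of each type. We say that an instance over $F\supseteq Z$ \emph{generates} $F$ if the closure of $Z$ under its operations is $F$. The next estimate is of a kind familiar from Murski\u{\i}'s work on random finite algebras~\cite{Murskii}.

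\begin{lemma}\label{lem-generate}
For every $d$, the following holds for all large $z$. If $F\supseteq Z$ has $n$ elements, then a uniformly random $T$-instance over $F$ fails to generate $F$ with probability at most $n^{-d}$.
\end{lemma}

\begin{proof}
Let $Z\subseteq S\subsetneq F$ and $s=|S|$. Let $s_l$ and $x_l$ count the elements of type $A_l$ in $S$ and $F$. The probability that $S$ is closed under the operations is
\[
\prod_l\Bigl(\frac{1+s_l}{1+x_l}\Bigr)^{s^2}\le\Bigl(\frac{m+s}{m+n}\Bigr)^{s^2},
\]
since the least of the $m$ fractions is at most $(m+s)/(m+n)$. So it suffices to show that $\binom ns\bigl(\frac{m+s}{m+n}\bigr)^{s^2}\le n^{-d-1}$ whenever $mz\le s<n$.

If $s\le\sqrt n$, the fraction is at most $2s/n\le n^{-1/4}$, and the whole expression is at most $n^{s-s^2/4}$. If $s>\sqrt n$, let $i=\min(s,n-s)\ge1$. The fraction is at most $\exp(-(n-s)/(2n))$, and $s(n-s)\ge in/2$. So the expression is at most $(n\exp(-\sqrt n/4))^i$. Both bounds are at most $n^{-d-1}$ when $z$ is large.
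\end{proof}

\begin{theorem}\label{thm-undec}
From an integer polynomial $h$ one can compute keyed schemas $P$ and $Q$, with all keys nonempty, such that $P\dgen Q$ if $h$ has no integer zero, and $P\dabs Q$ fails if it has one. Hence generic, internal, and absolute dominance are all undecidable for keyed schemas.
\end{theorem}

\begin{proof}
We allow empty keys at first, and remove them at the end. Let $P$ consist of $T$ and $P_0$, and let $Q$ consist of $T$ and $Q_0$. If $h$ has a zero, then $P\dabs Q$ fails by Lemma~\ref{lem-products}.

Suppose that $h$ has no zero. Take $z$ large enough for Lemma~\ref{lem-products}, and for Lemma~\ref{lem-generate} with $d=mE$. We verify the hypothesis of Lemma~\ref{lem-exact}. Fix $Y$ and $G$. Let $F\supseteq Z$ be the set of fixed points of $G$, let $x$ count them by type, and let $n=|F|$. Note that $\Pi^E\le n^d$.

A relation with empty key has at most one tuple. So the $G$-invariant instances of $P_0$ and $Q_0$ over $Y$ are exactly the instances over $F$. Let $\TT$ be the set of $G$-invariant $T$-instances $t$ over $Y$ such that
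\begin{itemize}
\item $\adom(t)\supseteq Y\setminus F$, and
\item every element of $\Aut(t)$ which fixes $F$ pointwise belongs to $G$.
\end{itemize}
If a $P$-instance $(t,u)$ spans $Y$ and has group $G$, then $u$ is over $F$, and so $t\in\TT$. Thus there are at most $|\TT|\,\Phi(x)$ such instances.

In a $G$-invariant $t$, the operations take pairs from $F$ into $F$. Replacing the part of $t$ over $F$ by any other $T$-instance over $F$ does not affect membership in $\TT$. So for uniformly random $t\in\TT$, this part is uniformly random, and it generates $F$ with probability at least $1-\Pi^{-E}$. When it does, $t$ spans $Y$, and every automorphism of $t$ fixes $F$ pointwise. So $\Aut(t)=G$. Then for every $Q_0$-instance $u$ over $F$, the pair $(t,u)$ spans $Y$ and has group $G$. The number of these pairs is at least
\[
|\TT|\,(1-\Pi^{-E})\,\Psi(x)\ \ge\ |\TT|\,\Phi(x).
\]
Hence $P\dgen Q$.

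Finally, take a new type, and add one column of this type to the key of every scheme in $P$ and $Q$. An instance of a new schema is a family of instances of the old one, indexed by the values of the new type, with all but finitely many members empty. When $w$ of these values are available, both counts are raised to the power $w$. So the failure of absolute dominance is preserved. In the other case, let $\sigma$ be a generic injection between the old schemas. Both $\emptyset$ and $\sigma(\emptyset)$ are fixed by all $Z$-permutations. After exchanging them in $\Inst(Q)$, we may therefore assume that $\sigma(\emptyset)=\emptyset$. Applying $\sigma$ to each member of a family gives a generic injection between the new schemas, and it has a generic left inverse as in Lemma~\ref{lem-exact}.
\end{proof}

\subsection{Open problems concerning equivalence and dominance}

The proof of Theorem~\ref{thm-fd} needs nontrivial groups to tell apart columns of the same type. We do not know whether absolute or internal equivalence implies isomorphism for arbitrary functional dependencies, as it does for keys.

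The proof of Theorem~\ref{thm-undec} needs keys, because it uses operations to generate the fixed points from the constants. We have not determined whether generic dominance is decidable for dependency-free schemas. Nor have we determined whether calculous dominance is decidable for keyed schemas. The extension axioms used in Theorem~\ref{thm-calc} are not available in that setting.

\begin{thebibliography}{11}

\bibitem{AIR}
Joseph Albert, Yannis Ioannidis, and Raghu Ramakrishnan.
\newblock Equivalence of keyed relational schemas by conjunctive queries.
\newblock {\em Journal of Computer and System Sciences}, 58(3):512--534, 1999.

\bibitem{Armstrong}
William~W. Armstrong.
\newblock Dependency structures of data base relationships.
\newblock In {\em Information Processing 74}, pages 580--583. North-Holland, 1974.

\bibitem{AABM}
Paolo Atzeni, Giorgio Ausiello, Carlo Batini, and Marina Moscarini.
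\newblock Inclusion and equivalence between relational database schemata.
\newblock {\em Theoretical Computer Science}, 19:267--285, 1982.

\bibitem{Fagin}
Ronald Fagin.
\newblock Probabilities on finite models.
\newblock {\em Journal of Symbolic Logic}, 41(1):50--58, 1976.

\bibitem{FaginHorn}
Ronald Fagin.
\newblock Horn clauses and database dependencies.
\newblock {\em Journal of the ACM}, 29(4):952--985, 1982.

\bibitem{Groz}
Beno\^{\i}t Groz, Jan Hidders, Nina Pardal, Jan Van~den Bussche, et al.
\newblock On the generic information capacity of relational schemas with a single binary relation.
\newblock arXiv:2603.17664, 2026.

\bibitem{Hull}
Richard Hull.
\newblock Relative information capacity of simple relational database schemata.
\newblock {\em SIAM Journal on Computing}, 15(3):856--886, 1986.
\newblock Extended abstract in {\em Proceedings of PODS}, 1984.

\bibitem{HullYap}
Richard Hull and Chee~K. Yap.
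\newblock The format model: a theory of database organization.
\newblock {\em Journal of the ACM}, 31(3), 1984.

\bibitem{Mat}
Yuri~V. Matiyasevich.
\newblock {\em Hilbert's Tenth Problem}.
\newblock MIT Press, 1993.

\bibitem{MIR}
Ren\'ee~J. Miller, Yannis~E. Ioannidis, and Raghu Ramakrishnan.
\newblock Schema equivalence in heterogeneous systems: bridging theory and practice.
\newblock {\em Information Systems}, 19(1):3--31, 1994.

\bibitem{Murskii}
V.~L. Murski\u{\i}.
\newblock The existence of a finite basis of identities, and other properties of ``almost all'' finite algebras (in Russian).
\newblock {\em Problemy Kibernetiki}, 30:43--56, 1975.

\end{thebibliography}

\end{document}
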